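\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\jet}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathfrak M}
\newcommand{\dt}{\partial_t}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[A Fujita--Kato theorem for viscous surface waves]{A Fujita--Kato theorem for viscous surface waves\\ with bending energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
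We consider a periodic layer of viscous incompressible fluid whose free surface carries an energy $\int f(\nabla\eta,\nabla^2\eta)$. Remond-Tiedrez and Tice proved that the flat state is exponentially stable under compatible perturbations $(u_0,\eta_0)$ that are small in $H^2\times H^{9/2}$. We prove global well-posedness and exponential decay for data that are small in the critical space $H^{1/2}\times H^{5/2}$ whenever $f$ is quadratic in the Hessian, as it is for the Willmore and Helfrich energies. For arbitrary $f$ in their class we prove global existence, uniqueness and decay in $H^{3/2}\times H^{7/2}$, and we show that stability can fail in $H^1\times H^3$. No compatibility condition is imposed at the free surface, and the rate of decay is exactly that of the linearized problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks how rough a small disturbance of a viscous fluid layer can be, if the surface of the layer resists bending and the motion is to exist for all time and come to rest. We begin with the surface energies and then turn to the equations and to earlier work.

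\subsection{Surface energies}
Let $\T^2=\R^2/\mathbb Z^2$. For $\eta:\T^2\to\R$ write $\jet\eta=(\nabla\eta,\nabla^2\eta)$. A density $f=f(\xi,M)$ on $\R^2\times\R^{2\times2}$ defines an energy and its first variation,
\[
\W(\eta)=\int_{\T^2}f(\jet\eta),\qquad \delta\W(\eta)=\jet^*\nabla f(\jet\eta),\qquad \jet^*(\xi,M)=-\nabla\cdot\xi+\nabla^2:M .
\]
The mean curvature of a graph is linear in $\nabla^2\eta$ and its Gauss curvature is quadratic. Hence the Willmore and Helfrich energies, with or without surface tension and spontaneous curvature, have densities that are polynomials of degree two in $M$ with coefficients depending on $\xi$. The same holds for the scalar and anisotropic Willmore energies of \cite{RT}. We treat general densities, but our strongest result concerns this class.

\subsection{Fluid equations}
The fluid fills $\Omega(t)=\{(\bar x,x_3)\in\T^2\times\R:-b<x_3<\eta(t,\bar x)\}$, with free surface $\Sigma(t)$, outer unit normal $\mathbf n$ and bottom $\Sigma_b$. Let $g\in\R$ be the gravitational constant, $\DD u=\nabla u+\nabla u^T$, and $F(\eta)=\delta\W(\eta)+g\eta$. The equations are
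\begin{equation}\label{NS}
\begin{cases}
\dt u+u\cdot\nabla u-\Delta u+\nabla p=0,\quad \nabla\cdot u=0&\text{in }\Omega(t),\\
(pI-\DD u)\mathbf n=F(\eta)\mathbf n,\quad \dt\eta=u\cdot(-\nabla\eta,1)&\text{on }\Sigma(t),\\
u=0&\text{on }\Sigma_b .
\end{cases}
\end{equation}
We normalize $\int_{\T^2}\eta=0$. Along regular solutions the total energy
\begin{equation}\label{total}
\frac12\int_{\Omega(t)}|u|^2+\W(\eta)+\frac g2\int_{\T^2}\eta^2
\end{equation}
is nonincreasing.

Without bending, the theory of \eqref{NS} goes back to Beale \cite{B81,B84}. Decay in the periodic setting is due to Nishida--Teramoto--Yoshihara \cite{NTY} with surface tension and to Guo--Tice \cite{GT} without it. In the absence of surface forces, Ogawa--Shimizu \cite{OS} obtained global solutions near a half-space in critical Besov spaces by maximal regularity. Gui--Li \cite{GL} constructed local solutions in anisotropic spaces without nonlinear compatibility conditions.

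Bending forces destroy the parabolic character of the problem. Cheng--Coutand--Shkoller \cite{CCS} proved local existence for a fluid bounded by a biofluid shell. There is also a large literature on plates with inertia, to which the fluid adheres. In that setting Badra--Takahashi \cite{BT} used Gevrey semigroups for an undamped beam, Breit--Mensah--Schwarzacher--Su \cite{BMSS} constructed local strong solutions for undamped shells in three dimensions, and Bukal--Kukavica--Li--Muha \cite{BKLM} proved a priori exponential decay for a damped plate with small velocity in $H^3$.

The closest result, and the best we know of for \eqref{NS}, is that of Remond-Tiedrez and Tice \cite{RT}. They prove global existence and exponential decay at some rate, provided the initial tangential stress vanishes and
\begin{equation}\label{RTsmall}
\|u_0\|_{H^2}+\|\eta_0\|_{H^{9/2}}+\|u_0\cdot(-\nabla\eta_0,1)\|_{H^2(\T^2)}
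\end{equation}
is small. For a fixed domain, the classical theorem of Fujita--Kato \cite{FK} needs smallness only at the scale-invariant level $H^{1/2}$. Our goal is to reach that level for \eqref{NS}.

\section{Main result}

\subsection{Reformulation in a fixed domain}
Let $\Omega=\T^2\times(-b,0)$ and $\Sigma=\T^2\times\{0\}$. Fix a smooth function $\chi(x_3)$ that equals $1$ near $0$ and vanishes for $x_3\le -b/2$. Set
\[
\theta=\theta[\eta]=\chi(x_3)\sum_k\hat\eta(k)e^{2\pi|k|x_3}e^{2\pi ik\cdot\bar x},\qquad q=\nabla\theta,\qquad \Phi=\mathrm{id}+\theta e_3,\qquad J=1+q_3 .
\]
Following Beale \cite{B84}, we transport the velocity by the Piola transform:
\[
u\circ\Phi=Pv,\qquad P=J^{-1}\nabla\Phi,\qquad B=B(\eta)=JP^TP .
\]
Then $\nabla\cdot v=J(\nabla\cdot u)\circ\Phi$, and $Pv\cdot(-\nabla\eta,1)=v_3$ on $\Sigma$. Thus both constraints become linear. Define
\[
H=\{v\in L^2(\Omega;\R^3):\nabla\cdot v=0,\ v_3|_{\Sigma_b}=0\},\qquad V=\{v\in H\cap H^1:v|_{\Sigma_b}=0\}.
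\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the pairing on $\T^2\simeq\Sigma$. Testing \eqref{NS} with $(P\varphi)\circ\Phi^{-1}$ gives the following system for $X=(v,\eta)$:
\begin{equation}\label{eq}
\dt\eta=v_3|_\Sigma,\qquad (B\dt v,\varphi)+a(v,\varphi)+\langle F(\eta),\varphi_3\rangle+N(X;\varphi)=0\quad\text{for all }\varphi\in V .
\end{equation}
Here, with $\DD^\Phi U=(\DD(U\circ\Phi^{-1}))\circ\Phi$ and $\theta_t=\theta[v_3|_\Sigma]$,
\begin{gather*}
a(v,\varphi)=\tfrac12(\DD v,\DD\varphi),\qquad a_\eta(v,\varphi)=\tfrac12\big(J\DD^\Phi(Pv),\DD^\Phi(P\varphi)\big),\\
N(X;\varphi)=a_\eta(v,\varphi)-a(v,\varphi)+(\mathcal I,\varphi),\qquad
\mathcal I=P^T\big[J(\dt P)v+(v-\theta_te_3)\cdot\nabla(Pv)\big].
\end{gather*}
In $\dt P$ we replace $\dt q$ by $\nabla\theta_t$, so that $N$ depends only on the state $X$.

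\subsection{Assumptions on the surface energy density}
For a field $A$ of symmetric matrices put $L_A\zeta=\jet^*(A\jet\zeta)+g\zeta$. Let $A_\eta=\nabla^2f(\jet\eta)$ and $L_0=L_{A_0}$. We make the assumptions of \cite{RT}:
\begin{enumerate}
\item $f$ is smooth, $f(0)=0$ and $\nabla f(0)=0$. The last two conditions are a normalization.
\item There is $c>0$ such that $\langle L_0\zeta,\zeta\rangle\ge c\|\zeta\|_{H^2}^2$ for all $\zeta$ of mean zero. Equivalently, the symbol of $L_0$ is comparable to $|k|^4$ for $k\ne0$.
\end{enumerate}
We distinguish two cases, and attach an exponent $s$ to each.
\begin{itemize}
\item[(Q)] $f(\xi,\cdot)$ is a polynomial of degree at most two for every $\xi$. Here $s=1/2$.
\item[(G)] $f$ is arbitrary. Here $s=3/2$.
\end{itemize}

\subsection{Statement of the main result}
Let $\Lambda=(1-\partial_1^2-\partial_2^2)^{1/2}$. For $X=(v,\eta)$ with $v\in H$ and $\int\eta=0$, define
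\[
E_r(X)=\|\Lambda^rv\|^2+\|\eta\|_{H^{r+2}}^2,\qquad D_r(X)=\|\Lambda^rv\|_{H^1}^2+\|\eta\|_{H^{r+3}}^2,
\]
with $D_r=\infty$ if $v\notin V$. Let $\X_r$ be the Hilbert space with norm $E_r^{1/2}$. Data are measured by
\[
|X|_*^2=E_{1/2}(X)\ \text{ in case (Q)},\qquad |X|_*^2=E_{3/2}(X)+\|v\|_{H^1}^2,\ v\in V,\ \text{ in case (G)}.
\]
For small $\eta_0\in H^{s+2}$, the map $u\mapsto P^{-1}(u\circ\Phi)$ is bounded on $L^2$ and on $H^2$, and hence on $H^s$. Therefore
\[
|X_0|_*\le C\big(\|u_0\|_{H^s(\Omega(0))}+\|\eta_0\|_{H^{s+2}}\big)
\]
for solenoidal $u_0$ that is tangent to $\Sigma_b$ in case (Q), or vanishes on $\Sigma_b$ in case (G).

\begin{definition}\label{def:sol}
A \emph{solution} on $[0,T)$ is a curve $X\in C([0,T);\X_s)\cap H^1_{loc}((0,T);\X_0)$ such that $J>0$, $D_s(X)\in L^1_{loc}([0,T))$, and \eqref{eq} holds for almost every $t$.
\end{definition}

With $U=Pv$, and $p$ the pressure in the fixed domain, the energy and dissipation of \cite{RT} are
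\begin{align*}
\mathcal E&=\|U\|_{H^2}^2+\|\dt U\|^2+\|p\|_{H^1}^2+\|\eta\|_{H^{9/2}}^2+\|\dt\eta\|_{H^2}^2,\\
\mathcal D&=\|U\|_{H^3}^2+\|\dt U\|_{H^1}^2+\|p\|_{H^2}^2+\|\eta\|_{H^{11/2}}^2+\|\dt\eta\|_{H^{5/2}}^2+\|\dt^2\eta\|_{H^{1/2}}^2 .
\end{align*}

\begin{theorem}\label{main}
In each of the cases (Q) and (G) there are $\epsilon,\lambda,C>0$ such that the following hold whenever $|X_0|_*\le\epsilon$.
\begin{enumerate}
\item There is a solution on $[0,\infty)$ with $X(0)=X_0$, and every solution with this initial value is a restriction of it. It satisfies
\[
\sup_{t\ge0}e^{2\lambda t}|X(t)|_*^2+\int_0^\infty e^{2\lambda t}D_s(X)\,dt\le C|X_0|_*^2 .
\]
\item For $t>0$ it gives a strong solution of \eqref{NS}, and for every $t_0>0$
\[
\operatorname*{ess\,sup}_{t\ge t_0}e^{2\lambda t}\mathcal E(t)+\int_{t_0}^\infty e^{2\lambda t}\mathcal D(t)\,dt\le C(t_0)|X_0|_*^2 .
\]
\item If data in this ball converge in $\X_0$, then the solutions converge in $\X_0$, uniformly on $[0,\infty)$. In case (Q) the same is true with $\X_{1/2}$ in place of $\X_0$.
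\end{enumerate}
\end{theorem}

Thus the estimate of \cite{RT} holds from any positive time on, with a much weaker norm on the right and without the compatibility conditions. The solutions of \cite{RT} satisfy Definition \ref{def:sol}, so for data that are small in the sense of \eqref{RTsmall} they coincide with ours. In case (Q) the initial velocity needs no vertical regularity at all.

Let $\mathcal S(t)$ be the solution semigroup on $\X_0$ of the linearized problem
\begin{equation}\label{lin}
\dt\eta=v_3|_\Sigma,\qquad(\dt v,\varphi)+a(v,\varphi)+\langle L_0\eta,\varphi_3\rangle=0\quad\text{for all }\varphi\in V .
\end{equation}

\begin{theorem}\label{rate}
After $\epsilon$ is decreased by a fixed factor, the following are equivalent for every $\lambda>0$.
\begin{enumerate}
\item $\sup_{t\ge0}e^{\lambda t}\|\mathcal S(t)\|_{\X_0\to\X_0}<\infty$.
\item There is $C_\lambda$ such that $|X(t)|_*\le C_\lambda e^{-\lambda t}|X_0|_*$ for all $t\ge0$ and all $|X_0|_*\le\epsilon$.
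\end{enumerate}
\end{theorem}

The last result explains the exponents.

\begin{prop}\label{sharp}
\begin{enumerate}
\item Let $X_0\in\X_0$ and $(v,\eta)=\mathcal S(t)X_0$. Then $\Lambda^{1/2}v\in L^2(0,\infty;H^1)$ if and only if $X_0\in\X_{1/2}$.
\item Let $g\ge0$. There are a density $f$ satisfying our assumptions and smooth mean-zero $\eta_j\to0$ in $H^3$ with the following property. No solution of \eqref{NS} that starts from $(0,\eta_j)$ and has nonincreasing total energy satisfies $\|u(t)\|_{L^2}+\|\eta(t)\|_{C^2}\to0$.
\end{enumerate}
\end{prop}

\begin{remark}
In case (Q), the exponent $1/2$ is the one left invariant by the Navier--Stokes scaling. By item (1), $H^{5/2}$ is then exactly the surface regularity that keeps the linearized velocity in the Fujita--Kato class. We make no claim of ill-posedness below these exponents. Item (2) shows that for general $f$ the Fujita--Kato statement is false, and indeed that Theorem \ref{main} fails for every $s\le1$. For general $f$ we do not decide the range $1<s<3/2$.
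\end{remark}

\section{Discussion}

\subsection{Difficulties}
Formally, linear waves of large wave number $K$ oscillate with frequency of order $K^{5/2}$ and are damped at a rate of order $K^2$. The damping is too weak to let us treat $(B-I)\dt v$ or $F(\eta)-L_0\eta$ as forcing terms. Both must remain in the energy, as the second variation of $\W$ does in \cite{RT}.

Two more problems appear at the critical level. The difference of two solutions is naturally measured in $L^2\times H^2$, but its equation contains a coefficient that is bounded only if the difference of the slopes is bounded, and $H^2(\T^2)$ just fails to control $W^{1,\infty}$. Moreover, this coefficient multiplies $\dt v$. The equation controls $\dt v$ only against solenoidal fields that vanish on $\Sigma_b$, and the Leray projection destroys that boundary condition.

\subsection{Strategy of the proof}
We prove one inequality for the difference of two solutions (Proposition \ref{diff}). Since a horizontal translate of a solution is a solution, integrating this inequality over translations gives the critical a priori estimate. The logarithmic loss disappears in the integration (Lemma \ref{trans}). The same inequality gives uniqueness by Osgood's lemma. The acceleration is handled by a boundary layer corrector whose thickness depends on the solution (Lemma \ref{acc}), together with a time-weighted estimate for $\dt X$.

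Several ingredients are known. Deducing regularity from stability in a weak norm is the principle of nonlinear interpolation \cite{Ta}. Anisotropic critical spaces for Navier--Stokes were used by Iftimie \cite{If}, and time weights go back to \cite{FK}. Muha--Schwarzacher \cite{MS} gained regularity for a shell by testing with solenoidal extensions of difference quotients. Time-differentiated energy estimates are central in \cite{RT,BMSS}. The logarithmic inequality we use is of Brezis--Gallou\"et type \cite{BG}.

\section{Notation}

\subsection{Basics}
Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $f,g,b,\chi$. By Korn's inequality \cite{B81}, $\|\varphi\|_V=a(\varphi,\varphi)^{1/2}\asymp\|\varphi\|_{H^1}$ on $V$. We write
\[
L^{p,r}=L^p(-b,0;L^r(\T^2)),\qquad L^pH^r=L^p(-b,0;H^r(\T^2)).
\]
The symbol $\partial$ denotes a horizontal derivative, $\tau_h$ is translation by $h\in[-\frac12,\frac12]^2$, $\Delta_h=\tau_h-I$, and $d\nu=|h|^{-3}dh$. For $Z=(w,\zeta)$ put
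\[
m(\zeta)=\|\zeta\|_{H^2}+\|\widehat{\Lambda\zeta}\|_{\ell^1},\qquad \MM(Z)=\|w\|^2+m(\zeta)^2 .
\]
Then $\|\nabla\zeta\|_{L^\infty}+\|\nabla\theta[\zeta]\|_{L^\infty}\lesssim m(\zeta)\lesssim\|\zeta\|_{H^{5/2}}$.

\subsection{Sobolev spaces}
On $\T^2$ we have $H^{1/2}\subset L^4$ and $H^{3/2}\subset L^\infty$, and $H^{3/2}$ multiplies $H^r$ for $0\le r\le3/2$. For smooth $S_0$ with $S_0(0)=0$ and $r\ge0$, we have $\|S_0(\sigma)\|_{H^r}\le C(\|\sigma\|_{L^\infty})\|\sigma\|_{H^r}$; see \cite{BCD}. The trace theorems and Plancherel's identity give
\begin{gather}
\|\varphi\|_{L^{\infty,4}}\lesssim\|\varphi\|_{L^\infty H^{1/2}}\lesssim\|\varphi\|_{H^1},\label{emb}\\
\|v_3\|_{H^{r-1/2}(\Sigma)}\lesssim\|\Lambda^rv\|,\qquad \|v_3\|_{H^{r+1/2}(\Sigma)}\lesssim\|\Lambda^rv\|_{H^1}\qquad(v\in H),\label{trace}\\
\|\nabla^j\theta[\zeta]\|_{L^2H^{r+1/2}}+\|\nabla^j\theta[\zeta]\|_{L^\infty H^r}\lesssim\|\zeta\|_{H^{r+j}} .\label{ext}
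\end{gather}

\subsection{The nonlinear terms}
Below, $S$ stands for various smooth tensor-valued functions, and $S_0$ for such functions vanishing at the origin. Put $Y=(v,\theta_t,\nabla q)$, which is linear in $X$. Expanding the definitions gives $N(X;\varphi)=(N_0,\varphi)+(N_1,\nabla\varphi)$, where
\begin{equation}\label{N}
N_0=S(q)\,Y\,\nabla Y+S(q)\,Y\,Y\,\nabla q,\qquad N_1=S_0(q)\nabla v+S(q)\,\nabla q\,v .
\end{equation}
By \eqref{trace} and \eqref{ext},
\begin{equation}\label{Y}
\|Y\|_{L^2H^r}+\|(q,\nabla q)\|_{L^\infty H^r}\lesssim E_r^{1/2},\qquad \|(Y,\nabla Y)\|_{L^2H^r}\lesssim D_r^{1/2}.
\end{equation}
We call a state \emph{small} if $E_s\le\delta^2$. The constant $\delta$ will be decreased finitely many times, and implicit constants do not depend on it. For small states $|q|\le1/2$.

\subsection{Approximate solutions}
For $\sigma$ of mean zero define
\[
\RR\sigma=\big(\bar\nabla(-\bar\Delta)^{-1}\partial_3\theta[\sigma],\ \theta[\sigma]\big)\in V,
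\]
where bars denote horizontal operators. Then
\begin{equation}\label{lift}
(\RR\sigma)_3|_\Sigma=\sigma,\qquad \|\Lambda^r\RR\sigma\|\lesssim\|\sigma\|_{H^{r-1/2}},\qquad\|\RR\sigma\|_{H^1}\lesssim\|\sigma\|_{H^{1/2}} .
\end{equation}
The form $a$ on $V$ defines a self-adjoint operator on $H$, which has compact resolvent and commutes with translations. Let $\Pi_n$ be the projection onto its eigenfunctions with horizontal frequency $|k|\le n$ and eigenvalue at most $\mu_n$, and let $V_n=\Pi_nH$. This projection is orthogonal in both $H$ and $V$, and it commutes with $\tau_h$ and $\Lambda$.

For $0<|k|\le n$, the normal trace of $\Pi_n\RR e^{2\pi ik\cdot\bar x}$ is $c_ke^{2\pi ik\cdot\bar x}$, and $c_k\to1$ as $\mu_n\to\infty$. We choose $\mu_n\uparrow\infty$ so that all $|c_k|\ge1/2$. Dividing by $c_k$ gives a lifting into $V_n$ that satisfies \eqref{lift}, uniformly in $n$, for $\sigma$ with frequencies $|k|\le n$. When working in $V_n$ we write $\RR$ for this lifting.

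An \emph{$n$-solution} is a curve with $v\in V_n$, and with $\eta$ of mean zero and frequencies $|k|\le n$, that satisfies \eqref{eq} for all $\varphi\in V_n$. This is a smooth system of ordinary differential equations. We allow $n=\infty$, which means $\Pi_\infty=I$, $V_\infty=V$, and a solution as in Definition \ref{def:sol}. The set of $n$-solutions contains $0$ and is invariant under horizontal translations. All constants below are independent of $n$.

\section{A priori estimates}

The product estimates used in this section are proved in Appendix \ref{appA}.

\subsection{Energy-dissipation estimates}
Let $X^1,X^2$ be small $n$-solutions, with $n\le\infty$, and set
\[
\beta=D_s(X^1)+D_s(X^2),\qquad B=B(\eta^1),\qquad A=\int_0^1A_{\tau\eta^1+(1-\tau)\eta^2}\,d\tau .
\]
Note that $F(\eta^1)-F(\eta^2)=L_A(\eta^1-\eta^2)$ and, by \eqref{trace}, $\|\dt\eta^i\|_{H^{s+1/2}}\lesssim\beta^{1/2}$. Let $Z=(w,\zeta)$ be a curve in the same space as the $n$-solutions such that
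\begin{equation}\label{lineq}
\dt\zeta=w_3|_\Sigma,\qquad(B\dt w,\varphi)+a(w,\varphi)+\langle L_A\zeta,\varphi_3\rangle=G(\varphi)\quad\text{for all }\varphi\in V_n .
\end{equation}
We abbreviate $E=E_0(Z)$ and $D=D_0(Z)$, and define
\[
\mathsf E[Z]=\tfrac12(Bw,w)+\tfrac12\langle L_A\zeta,\zeta\rangle+\kappa(Bw,\RR\Lambda^2\zeta),\qquad\varphi_Z=w+\kappa\RR\Lambda^2\zeta .
\]

\begin{prop}\label{linear}
For a suitable fixed $\kappa>0$ we have $\mathsf E[Z]\asymp E$, $\|\varphi_Z\|^2\lesssim E$, $\|\varphi_Z\|_{H^1}^2\lesssim D$, and
\[
\frac d{dt}\mathsf E[Z]+cD\le C\beta E+\frac12\int_{\T^2}(\dt A)\jet\zeta\cdot\jet\zeta+G(\varphi_Z).
\]
\end{prop}

\begin{proof}
The first three claims follow from \eqref{lift}, \eqref{A2} and \eqref{Sa} once $\kappa$ and $\delta$ are small. Testing \eqref{lineq} with $\varphi_Z$ gives
\begin{multline*}
\frac d{dt}\mathsf E[Z]+a(w,w)+\kappa\langle L_0\zeta,\Lambda^2\zeta\rangle
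=G(\varphi_Z)+\frac12\int(\dt A)\jet\zeta\cdot\jet\zeta+\big((\dt B)w,\tfrac12w+\kappa\RR\Lambda^2\zeta\big)\\
+\kappa\Big[(Bw,\RR\Lambda^2\dt\zeta)-a(w,\RR\Lambda^2\zeta)-\langle(L_A-L_0)\zeta,\Lambda^2\zeta\rangle\Big].
\end{multline*}
For $n=\infty$ the differentiation is legitimate because all the curves lie in $H^1_{loc}(\X_0)\cap C(\X_s)$. On the left, $\langle L_0\zeta,\Lambda^2\zeta\rangle\gtrsim\|\zeta\|_{H^3}^2$. By \eqref{A3}, the term containing $\dt B$ is $O((\beta ED)^{1/2})$. By \eqref{lift} and \eqref{trace},
\[
|(Bw,\RR\Lambda^2\dt\zeta)|\le\|\Lambda(Bw)\|\,\|\Lambda^{-1}\RR\Lambda^2\dt\zeta\|\lesssim\|w\|_{H^1}\|\dt\zeta\|_{H^{1/2}}\lesssim\|w\|_{H^1}^2 .
\]
By \eqref{lift} and \eqref{Sb}, the other two terms in the bracket are at most a constant times
\[
\|w\|_{H^1}\|\zeta\|_{H^3}+\delta\|\zeta\|_{H^3}^2+(\beta ED)^{1/2}.
\]
We apply Young's inequality, and choose first $\kappa$ and then $\delta$ small.
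\end{proof}

\subsection{The acceleration}
For a small $n$-solution $X$, equation \eqref{eq}, together with \eqref{A1} and \eqref{Sc}, shows that
\begin{equation}\label{dual}
|(B\dt v,\varphi)|\lesssim D_s(X)^{1/2}\|\varphi\|_V\qquad\text{for all }\varphi\in V_n .
\end{equation}
We need to pair $\dt v$ with fields that are not solenoidal. The price is the quantity
\[
\rho(X)=D_s(X)^{1/4}\|\dt v\|^{1/2}.
\]

\begin{lemma}\label{acc}
Let $X$ be a small $n$-solution, $n\le\infty$. If $\psi\in H^1(\Omega;\R^3)$ vanishes for $x_3<-b/2$, then
\[
|(\dt v,\psi)|\lesssim D_s(X)^{1/2}\|\psi\|_{H^1}+\rho(X)\|\psi\| .
\]
\end{lemma}

\begin{proof}
Write $z=\dt v$. The claim is trivial if $\|z\|\le D_s^{1/2}$. Otherwise put $\alpha=D_s^{1/2}/\|z\|$, which lies in $(0,1)$, and equip $H$ with the equivalent norm
\[
\tn\phi=\inf_{\varphi\in V}\big(\|\varphi\|_V+\alpha^{-1}\|\phi-\varphi\|\big)+\alpha^{-1/2}\|\phi\| .
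\]
The projection $\Pi_n$ does not increase this norm. Let $\PP$ be the orthogonal projection of $L^2$ onto $H$.

\emph{Step 1.} We claim that
\begin{equation}\label{layer}
\tn{\PP\psi}\lesssim\|\psi\|_{H^1}+\alpha^{-1/2}\|\psi\| .
\end{equation}
We have $\PP\psi=\psi-\nabla\pi$, where $\Delta\pi=\nabla\cdot\psi$, $\pi|_\Sigma=0$ and $\partial_3\pi|_{\Sigma_b}=0$. Hence $\|\PP\psi\|_{H^1}\lesssim\|\psi\|_{H^1}$. The function $\pi$ is harmonic for $x_3<-b/2$ and extends evenly across $\Sigma_b$. By interior estimates, the trace of $\PP\psi$ on $\Sigma_b$ is therefore $(\gamma,0)$ with $\|\gamma\|_{H^2}\lesssim\|\nabla\pi\|\le\|\psi\|$.

Fix $\vartheta\in C_c^\infty([0,b))$ with $\vartheta(0)=0$ and $\vartheta'(0)=1$. With $y=(x_3+b)/\alpha$, let
\[
\psi_\alpha=\big(\vartheta'(y)\gamma,\ -\alpha\vartheta(y)\bar\nabla\cdot\gamma\big).
\]
This field is solenoidal and $\PP\psi-\psi_\alpha\in V$. Also $\|\psi_\alpha\|\lesssim\alpha^{1/2}\|\psi\|$ and $\|\psi_\alpha\|_{H^1}\lesssim\alpha^{-1/2}\|\psi\|$. This proves \eqref{layer}.

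\emph{Step 2.} The matrix $K=B-I$ vanishes for $x_3<-b/2$. Let $\phi\in H$, and write $\phi=\varphi+r$ with $\varphi\in V$. We apply \eqref{layer} to $K\varphi$ and the trivial bound $\tn{\PP Kr}\le2\alpha^{-1}\|Kr\|$ to $Kr$. By \eqref{A2} and $\|\varphi\|\le\|\phi\|+\|r\|$,
\[
\tn{\PP K\phi}\lesssim\delta\big(\|\varphi\|_V+\alpha^{-1}\|r\|+\alpha^{-1/2}\|\phi\|\big).
\]
Taking the infimum gives $\tn{\PP K\phi}\lesssim\delta\tn\phi$. A Neumann series therefore yields $\phi\in\Pi_nH$ with
\[
\phi+\Pi_n\PP K\phi=\Pi_n\PP\psi,\qquad\tn\phi\lesssim\tn{\PP\psi}.
\]

\emph{Step 3.} Since $z\in\Pi_nH$, we have $(z,\psi)=(Bz,\phi)$. For any $\varphi\in V$, write $\phi=\Pi_n\varphi+\Pi_n(\phi-\varphi)$ and apply \eqref{dual} to the first part. This gives
\[
|(z,\psi)|\lesssim(D_s^{1/2}+\alpha\|z\|)\tn\phi=2D_s^{1/2}\tn\phi .
\]
We conclude by \eqref{layer}, because $D_s^{1/2}\alpha^{-1/2}=\rho$.
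\end{proof}

\subsection{Differences and derivatives}

\begin{prop}\label{diff}
Let $X^1,X^2$ be small $n$-solutions, $n\le\infty$, and let $Z=X^1-X^2$. Then
\begin{equation}\label{key}
\frac d{dt}\mathsf E[Z]+cD_0(Z)\le C\big(\beta+\rho(X^2)\big)\MM(Z).
\end{equation}
\end{prop}

\begin{proof}
The difference solves \eqref{lineq} with
\[
G(\varphi)=-\big(\dt v^2,(B(\eta^1)-B(\eta^2))\varphi\big)-N(X^1;\varphi)+N(X^2;\varphi).
\]
Lemma \ref{acc}, \eqref{A1} and \eqref{A2} give
\[
|G(\varphi_Z)|\lesssim m(\zeta)\big(\beta^{1/2}D^{1/2}+\rho(X^2)E^{1/2}\big)+\delta D+(\beta ED)^{1/2}.
\]
By \eqref{Sd}, the term with $\dt A$ is $O(\beta^{1/2}m(\zeta)D^{1/2}+\beta\,m(\zeta)^2)$. Since $E+m(\zeta)^2\lesssim\MM(Z)$, the claim follows from Proposition \ref{linear} and Young's inequality.
\end{proof}

In the rest of this section $n<\infty$, and $D_s$ and $\rho$ are evaluated at $X$.

\begin{prop}\label{time}
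Let $X$ be a small $n$-solution, and define $\mathsf E[\dt X]$ with $X^1=X^2=X$. Then
\begin{gather}
\frac d{dt}\mathsf E[\dt X]+cD_0(\dt X)\le CD_sE_0(\dt X),\label{t1}\\
E_0(\dt X)\lesssim D_s^{1/2}D_0(\dt X)^{1/2}.\label{t2}
\end{gather}
\end{prop}

\begin{proof}
The curve $Z=\dt X$ solves \eqref{lineq} with $G(\varphi)=-((\dt B)w,\varphi)-\dt N(X;\varphi)$. Applying \eqref{A1} to difference quotients in time, and using \eqref{A3}, we get $\|G\|_{V'}\lesssim\delta D^{1/2}+(\beta E)^{1/2}$. Here $\zeta=\dt\eta$, so the term with $\dt A$ is $O((\beta ED)^{1/2})$ by \eqref{Se}. This proves \eqref{t1}.

For \eqref{t2}, take $\varphi=\dt v$ in \eqref{dual}, and use $\|\dt\eta\|_{H^2}^2\le\|\dt\eta\|_{H^1}\|\dt\eta\|_{H^3}$.
\end{proof}

\begin{prop}\label{level}
Let $X$ be an $n$-solution with $|X|_*\le\delta$. There is a function $\mathsf H(t)\asymp|X(t)|_*^2$ such that
\[
\mathsf H'+cD_s\le C\rho\,\mathsf H .
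\]
\end{prop}

\begin{proof}
Let $\mathsf E[X]$ correspond to the pair $(X^1,X^2)=(X,0)$. By \eqref{key},
\begin{equation}\label{zero}
\frac d{dt}\mathsf E[X]+cD_0(X)\le C\delta^2D_s .
\end{equation}

\emph{Case (Q).} Applying \eqref{key} to the pair $(\tau_hX,X)$ gives
\begin{equation}\label{hQ}
\frac d{dt}\mathsf E[\Delta_hX]+cD_0(\Delta_hX)\le C(D_s+\rho)\MM(\Delta_hX).
\end{equation}
Put $\mathsf H=\mathsf E[X]+\int\mathsf E[\Delta_hX]\,d\nu$. By Lemma \ref{trans}, $\mathsf H\asymp E_{1/2}$ and
\[
\mathsf H'+cD_{1/2}\le C\delta^2D_{1/2}+C(D_{1/2}+\rho)E_{1/2}.
\]
Since $E_{1/2}\le\delta^2$, the terms containing $D_{1/2}$ are absorbed.

\emph{Case (G).} Write $z=\dt v$ and take $X^1=X^2=X$. The curve $Z=\Delta_h\partial X$ solves \eqref{lineq} with
\[
G_h(\varphi)=-(\mathcal C_h,\varphi)-(\Delta_h\partial N_0,\varphi)-(\Delta_h\partial N_1,\nabla\varphi)-\langle(\Delta_hA)\tau_h\jet\partial\eta,\jet\varphi_3\rangle,
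\]
where
\[
\mathcal C_h=\Delta_h\partial(Bz)-B\Delta_h\partial z=\Delta_h(\partial B\,z)+\partial(\Delta_hB\,\tau_hz)-(\Delta_h\partial B)\tau_hz .
\]
We estimate the three kinds of terms in turn.

Since $\|B-I\|_{L^\infty H^{5/2}}\lesssim\delta$, we have $\|\partial B\|_{L^\infty}\lesssim\delta$ and $\|\Delta_hB\|_{L^\infty}+\|\Delta_h\partial B\|_{L^{\infty,4}}\lesssim\delta|h|$. Moving the outer $\Delta_h$ and $\partial$ onto $\varphi$ gives $\|\mathcal C_h\|_{V'}\lesssim\delta|h|\|z\|$. Note that $\int|h|^2d\nu<\infty$.

Since $H^{3/2}(\T^2)$ is an algebra, \eqref{N} and \eqref{Y} give
\[
\|N_0\|_{L^1H^{3/2}}+\|N_1\|_{L^2H^{3/2}}\lesssim\delta D_s^{1/2}.
\]
By \eqref{emb}, Minkowski's inequality and Lemma \ref{trans}, the left side controls the $L^2(d\nu;V')$ norm of the two terms containing $N_0$ and $N_1$.

Finally, by \eqref{prod},
\[
\|(\Delta_hA)\tau_h\jet\partial\eta\|_{H^{3/2}}\lesssim\|\widehat{\Delta_hA}\|_{\ell^1}\|\eta\|_{H^{9/2}}+\|\Delta_hA\|_{H^2}\|\eta\|_{H^{7/2}} .
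\]
By Lemma \ref{trans} and $\|A-A_0\|_{H^r}\lesssim\|\eta\|_{H^{r+2}}$, the right side is $O(\delta D_s^{1/2})$ in $L^2(d\nu)$.

Proposition \ref{linear} and \eqref{Se} now give
\begin{equation}\label{hG}
\frac d{dt}\mathsf E[Z]+cD_0(Z)\le CD_sE_0(Z)+C\|G_h\|_{V'}^2,\qquad\int\|G_h\|_{V'}^2\,d\nu\lesssim\delta^2(D_s+\|z\|^2).
\end{equation}
To control $\|z\|$, we test \eqref{eq} with $z$:
\[
(Bz,z)+\frac12\frac d{dt}a_\eta(v,v)=\frac12\dot a(v,v)-(\mathcal I,z)-\langle F(\eta),z_3\rangle .
\]
Here $\dot a$ is obtained by differentiating the coefficients of $a_\eta$ in time. We have $\|\nabla q\|_{L^\infty}+\|v\|_{H^1}\lesssim\delta$, so $a_\eta(v,v)\asymp\|v\|_{H^1}^2$. Also $\|(v,\theta_t)\|_{L^\infty}+\|\dt q\|_{H^1}\lesssim D_s^{1/2}$. Hence $\|\mathcal I\|\lesssim\delta D_s^{1/2}$ and
\[
|\dot a(v,v)|\lesssim\big(\|\dt q\|_{L^{\infty,4}}\|\nabla v\|_{L^{2,4}}+\|\dt q\|_{H^1}\|v\|_{L^\infty}\big)\|v\|_{H^1}\lesssim\delta D_s .
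\]
Moreover, $|\langle F(\eta),z_3\rangle|\lesssim\|F(\eta)\|_{H^{1/2}}\|z\|\lesssim D_s^{1/2}\|z\|$ by \eqref{trace}. It follows that
\begin{equation}\label{zG}
\frac d{dt}a_\eta(v,v)+c\|z\|^2\le CD_s .
\end{equation}
Put
\[
\mathsf H=\mathsf E[X]+\sum_{i=1}^2\int\mathsf E[\Delta_h\partial_iX]\,d\nu+\mu\,a_\eta(v,v).
\]
Choosing first $\mu$ and then $\delta$ small, we obtain from \eqref{zero}, \eqref{hG} and \eqref{zG} the stronger inequality
\begin{equation}\label{HG}
\mathsf H'+c(D_s+\|z\|^2)\le0 .\qedhere
\end{equation}
\end{proof}

\subsection{Synthesis}
Let $\omega(t)=\min(t,1)$.

\begin{theorem}\label{apriori}
There are $\epsilon,\lambda>0$ such that, for $n<\infty$, every $n$-solution with $|X(0)|_*\le\epsilon$ is global and satisfies
\begin{gather}
\sup_te^{2\lambda t}\big(|X|_*^2+\omega^2E_0(\dt X)\big)+\int_0^\infty e^{2\lambda t}\big(D_s+\omega^2D_0(\dt X)\big)dt\lesssim|X(0)|_*^2,\label{ap1}\\
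\int_0^\infty\rho\,dt\lesssim|X(0)|_*,\qquad\int\sup_tE_{s-1/2}(\Delta_hX)\,d\nu\lesssim|X(0)|_*^2 .\label{ap2}
\end{gather}
\end{theorem}

\begin{proof}
Let $\mathsf F=\mathsf H+\mu\omega^2\mathsf E[\dt X]$, with a new small constant $\mu$, and let $\mathsf D=D_s+\omega^2D_0(\dt X)$. Then $\mathsf F\lesssim\mathsf D$ and $\mathsf F(0)\asymp|X(0)|_*^2$. We work on an interval on which $|X|_*^2+\mathsf F\le\delta^2$.

By \eqref{t2}, the term produced by differentiating $\omega^2$ is at most
\[
C\mu\omega E_0(\dt X)\le\tfrac c2\mu\omega^2D_0(\dt X)+C\mu D_s .
\]
It is absorbed once $\mu$ is fixed small. Propositions \ref{time} and \ref{level} then give
\[
\mathsf F'+c\mathsf D\le C\mathsf FD_s+C\rho\mathsf F .
\]
Now $\rho\lesssim D_s^{1/4}\omega^{-1/2}\mathsf F^{1/4}$. By Young's inequality, $C\rho\mathsf F\le\frac c4D_s+C\omega^{-2/3}\mathsf F^{5/3}$. Thus, for small $\delta$,
\[
\mathsf F'+\tfrac c2\mathsf D\le C\delta^{4/3}\omega^{-2/3}\mathsf F .
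\]
For $t\le1$ the coefficient on the right is integrable. For $t\ge1$ the right side is absorbed by $\mathsf D$. Gronwall's inequality gives \eqref{ap1} on our interval. If $\epsilon$ is small compared to $\delta$, a continuity argument extends the solution and the bound to $[0,\infty)$.

By H\"older's inequality,
\[
\int_0^\infty\rho\lesssim\Big(\int_0^\infty D_s\Big)^{1/4}\Big(\int_0^\infty\omega^{-2/3}\mathsf F^{1/3}\Big)^{3/4}\lesssim|X(0)|_* .
\]
For the last bound in \eqref{ap2}, integrate \eqref{hQ}, respectively \eqref{hG}, in time, take the supremum in $t$, and only then integrate in $h$. The resulting right side is bounded by means of Lemma \ref{trans}, \eqref{ap1}, the bound on $\int\rho$ and, in case (G), \eqref{HG}.
\end{proof}

\section{Global well-posedness and decay}

\subsection{Proof of Theorem \ref{main}}
We proceed in five steps.

\emph{Step 1: existence.} Let $X_n$ be the $n$-solution starting from $\Pi_nv_0$ and the Fourier truncation of $\eta_0$. These data are $O(|X_0|_*)$ and converge to $X_0$ in $\X_s$, so Theorem \ref{apriori} applies after $\epsilon$ is decreased.

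On each interval $[t_0,T]$ with $t_0>0$, the sequence is bounded in $H^1(t_0,T;V\times H^3)$ and in $L^\infty\X_s$. A subsequence therefore converges weakly in the first space, and strongly in $C([t_0,T];L^4\times H^r)$ for every $r<\max(3,s+2)$. Consequently $q_n\to q$ uniformly, $Y_n\to Y$ in $L^4$, $\nabla Y_n\rightharpoonup\nabla Y$ in $L^2$, and $\nabla f(\jet\eta_n)\to\nabla f(\jet\eta)$ in $L^1$. By \eqref{N} we may pass to the limit in \eqref{eq} for $\varphi\in\bigcup_jV_j$, and this union is dense in $V$.

The limit satisfies \eqref{ap1} by lower semicontinuity. It satisfies \eqref{ap2} by H\"older's inequality and Fatou's lemma.

\emph{Step 2: continuity in time.} For fixed $\varphi\in V_j$, the functions $\frac d{dt}(B_nv_n,\varphi)$ and $\|\dt\eta_n\|_{H^1}$ are bounded in $L^2(0,1)$, by \eqref{dual}, \eqref{A3} and \eqref{trace}. So, as $t\to0$, we have $\eta(t)\to\eta_0$ in $H^r$ for all $r<s+2$. It follows that $B(t)\to B(0)$ uniformly and $\W(\eta(t))\to\W(\eta_0)$. It also follows that $v(t)\rightharpoonup v_0$ in $H$ equipped with the product $(B(0)\cdot,\cdot)$.

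The field $v-\theta_te_3$ is tangent to $\partial\Omega$ and has divergence $-\dt J$. Hence $(\mathcal I,v)=\frac12((\dt B)v,v)$. Testing with $v_n$ then shows that the total energy
\[
\tfrac12(B_nv_n,v_n)+\W(\eta_n)+\tfrac g2\int\eta_n^2
\]
is nonincreasing. Passing to the limit gives $\limsup_{t\to0}(B(0)v(t),v(t))\le(B(0)v_0,v_0)$. Thus $v(t)\to v_0$ strongly, and $X\in C([0,\infty);\X_0)$.

By interpolation $X$ is continuous in $\X_{s-1/2}$. Lemma \ref{trans}, \eqref{ap2} and dominated convergence then show that $X$ is continuous in $\X_s$.

\emph{Step 3: uniqueness and dependence in $\X_0$.} Let $X^2$ be a solution just constructed, and let $X^1$ be any small solution. Put $Z=X^1-X^2$ and $E=E_0(Z)$. Splitting the Fourier series at $|k|=R\ge2$ gives
\[
m(\zeta)\lesssim(\log R)^{1/2}\|\zeta\|_{H^2}+R^{-1/2}\|\zeta\|_{H^{5/2}} .
\]
With $R=2+1/E$ this yields $\MM(Z)\lesssim E\log(2+1/E)$. By \eqref{key}, the function $y=\mathsf E[Z]$ satisfies
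\[
y'\le C\big(\beta+\rho(X^2)\big)\,y\log(2+1/y),
\]
and the coefficient is integrable up to $t=0$. By Osgood's lemma \cite[Lemma 3.4]{BCD}, $y$ vanishes if $y(0)=0$. Likewise $\sup y\to0$ as $y(0)\to0$, provided the integral of the coefficient stays bounded. This gives the first claim of item (3).

We may assume that $E_s(X^2)\le\delta^2/2$. By continuity, any solution with the same initial value is small for a short time beyond any time up to which it agrees with $X^2$. It therefore agrees with $X^2$ throughout, which completes item (1).

\emph{Step 4: dependence in $\X_{1/2}$ in case (Q).} Let $X_0^j\to X_0$ in $\X_{1/2}$, and put
\[
\sigma(r)=\sup_j\int_{|h|<r}\sup_tE_0(\Delta_hX^j)\,d\nu,
\]
which is finite by \eqref{ap2}. Inequality \eqref{hQ} holds for $n=\infty$ as well, so
\[
\sigma(r)\lesssim\sup_j\int_{|h|<r}E_0(\Delta_hX_0^j)\,d\nu+\epsilon\sup_{j,t}\int_{|h|<r}\MM(\Delta_hX^j)\,d\nu .
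\]
The first term tends to $0$ with $r$, since the data converge. Let $X^j_{>R}$ be the part of $X^j$ with horizontal frequencies $|k|>R$. By Lemma \ref{trans}, the last integral is at most $CE_{1/2}(X^j_{>R})+C_R\,r$, and $E_{1/2}(X^j_{>R})\lesssim\sigma(1/R)$.

Letting $r\to0$ and then $R\to\infty$ gives $\sigma(0^+)\le C\epsilon\,\sigma(0^+)$. Thus $\sigma(0^+)=0$, and the high frequencies are small in $\X_{1/2}$ uniformly in $j$ and $t$. Together with Step 3 this proves item (3).

\emph{Step 5: regularity gain.} We work at almost every $t\ge t_0$. By \eqref{ap1} and the Sobolev inequality in time,
\begin{equation}\label{low}
D_0(X)+E_0(\dt X)\le C(t_0)e^{-2\lambda t}|X_0|_*^2 .
\end{equation}
The left side of the second equation in \eqref{eq} is a bounded functional on $\{\varphi\in H^1:\varphi|_{\Sigma_b}=0\}$ that vanishes on $V$. It therefore equals $(p,\nabla\cdot\varphi)$ for a unique $p\in L^2$.

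We apply Lemma \ref{stokes} with $G_0=B\dt v+N_0$, $G_1=N_1$ and $\sigma=\dt\eta$. The coefficient $S_0(q)$ in $N_1$ is $O(\delta)$ in $H^2(\Omega)$, so it is a multiplier of norm $O(\delta)$ on $L^2$, $H^1$ and $H^2$. Treating $S_0(q)\nabla v$ by a Neumann series, we obtain for $j=1,2$
\begin{equation}\label{reg}
\|v\|_{H^{j+1}}+\|\nabla p\|_{H^{j-1}}\lesssim\|\dt v\|_{H^{j-1}}+\|\dt\eta\|_{H^{j+1/2}}+\|N_0\|_{H^{j-1}}+\|S(q)\nabla q\,v\|_{H^j},
\end{equation}
whenever the right side is finite. For $j=1$ the last two terms are at most a constant times
\[
\|Y\|_{L^{\infty,4}}\|(Y,\nabla Y)\|_{L^{2,4}}+\|Y\|_{L^6}^2\|\nabla q\|_{L^6}\lesssim(D_0D_{1/2})^{1/2}.
\]
Integration by parts now gives $F(\eta)=p-(\DD v+N_1)_{33}$ on $\Sigma$. Since $F(\eta)$ has mean zero, the right side of \eqref{reg} also bounds $\|p\|_{H^j}$ and $\|F(\eta)\|_{H^{j-1/2}}$.

For the surface, \eqref{Sc} and the ellipticity of $L_0$ give
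\begin{equation}\label{ell}
\|\zeta\|_{H^{7/2}}\lesssim\|L_A\zeta\|_{H^{-1/2}}+\|\eta\|_{H^{7/2}}\|\zeta\|_{H^{5/2}}
\end{equation}
for $\zeta\in H^{7/2}$ of mean zero, where $A$ is any average of the $A_{\tau\tau_h\eta+(1-\tau)\eta}$. Take $\zeta=\Delta_h\eta/|h|$, so that $L_A\zeta=\Delta_hF(\eta)/|h|$, and let $h\to0$. This shows that $\eta\in H^{9/2}$ and
\[
\|\eta\|_{H^{9/2}}\lesssim\|F(\eta)\|_{H^{1/2}}+\|\eta\|_{H^{7/2}}^2 .
\]
The last term is at most $\delta\|\eta\|_{H^{9/2}}$ and is absorbed. Since $D_{1/2}\lesssim D_0^{1/2}(\|v\|_{H^2}+\|\eta\|_{H^{9/2}})$, we arrive at
\[
\|v\|_{H^2}^2+\|p\|_{H^1}^2+\|\eta\|_{H^{9/2}}^2\lesssim E_0(\dt X)+D_0(X)^3 .
\]
Together with \eqref{low} and $U=Pv$, this is the bound on $\mathcal E$. With this regularity we can undo the integration by parts that led to \eqref{eq}, so \eqref{NS} holds almost everywhere.

For $j=2$, the last two terms in \eqref{reg} are $O(\|Y\|_{H^2}^2+\|Y\|_{H^2}^3)$, and $\|Y\|_{H^2}\lesssim\|v\|_{H^2}+\|\eta\|_{H^{9/2}}$. Next we apply \eqref{ell} with $A=A_\eta$ to $\zeta=\Delta_h\partial\eta$, which satisfies
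\[
L_A\zeta=\Delta_h\partial F(\eta)-\jet^*\big((\Delta_hA)\tau_h\jet\partial\eta\big).
\]
This gives $\|\eta\|_{H^{11/2}}\lesssim\|F(\eta)\|_{H^{3/2}}+C(t_0)\|\eta\|_{H^{9/2}}^2$. Finally, $\dt^2\eta=\dt v_3|_\Sigma$. Altogether,
\[
\mathcal D\le C(t_0)\big(D_0(\dt X)+e^{-4\lambda t}|X_0|_*^4\big),
\]
and item (2) follows from \eqref{ap1}.\qed

\subsection{Proof of Theorem \ref{rate}}
With $B=I$, $A=A_0$ and $N=0$, the preceding construction solves \eqref{lin} without any smallness. By Proposition \ref{linear}, the solution operator extends to an exponentially stable semigroup on $\X_0$. It commutes with $\Lambda$, so $\int_0^\infty D_r(\mathcal S(t)X_0)\,dt\lesssim E_r(X_0)$ for all $r\ge0$.

We first show that
\begin{equation}\label{quad}
\sup_t\|X(t)-\mathcal S(t)X_0\|_{\X_0}\lesssim|X_0|_*^2 .
\end{equation}
The curve $Z=X-\mathcal S(t)X_0$ solves \eqref{lineq} with $X^1=X^2=0$ and
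\[
G(\varphi)=-(\dt v,(B(\eta)-I)\varphi)-N(X;\varphi)-\langle F(\eta)-L_0\eta,\varphi_3\rangle .
\]
The estimates of Appendix \ref{appA} hold with $\delta$ replaced by $C|X_0|_*$. Together with Lemma \ref{acc} they give
\[
|G(\varphi)|\lesssim|X_0|_*\big(D_s(X)^{1/2}\|\varphi\|_{H^1}+\rho(X)\|\varphi\|\big).
\]
By Proposition \ref{linear}, $y=\mathsf E[Z]$ satisfies $y'\lesssim|X_0|_*^2D_s+|X_0|_*\rho\,y^{1/2}$. Now \eqref{quad} follows from \eqref{ap1} and \eqref{ap2}.

We decrease $\epsilon$ so that Theorem \ref{main} can be applied starting from any $X(t)$. In the rest of the proof, constants may depend on $\lambda$.

\emph{(1) implies (2).} For integers $j\ge0$ put
\[
x_j=|X(j)|_*,\qquad y_j=\sup_{t\ge0}e^{\lambda t}\|\mathcal S(t)X(j)\|_{\X_0}\asymp\|X(j)\|_{\X_0}.
\]
By \eqref{quad}, $y_{j+1}\le e^{-\lambda}y_j+Cx_j^2$. By Step 5 and weak continuity, $\|X(j+1)\|_{H^2\times H^{9/2}}\lesssim x_j$. Interpolation then gives $x_{j+1}\le\frac12e^{-\lambda}x_j+Cy_{j+1}$.

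Let $K_j=x_0+\max_{i\le j}e^{\lambda i}y_i$. The second inequality gives $e^{\lambda j}x_j\le CK_j$, and the first then gives $K_{j+1}\le(1+Cx_j)K_j$. Theorem \ref{main} shows that $\sum_jx_j\lesssim\epsilon$, so $K_j\le Cx_0$. Applying Theorem \ref{main} from time $j$ covers the interval $[j,j+1]$.

\emph{(2) implies (1).} Apply (2) and \eqref{quad} to $\alpha X_0$, divide by $\alpha$, and let $\alpha\to0$. This gives $\|\mathcal S(t)X_0\|_{\X_0}\le Ce^{-\lambda t}|X_0|_*$ whenever $|X_0|_*<\infty$.

Now let $X_0\in\X_0$. We use the integral bound on $D_r$ with $r=0$ and then with $r=1$. Since $E_1\lesssim D_0$ and $|\cdot|_*^2\lesssim D_1$, we find $t_1\le1$ with $|\mathcal S(t_1)X_0|_*\lesssim\|X_0\|_{\X_0}$. This proves (1).\qed

\subsection{Proof of Proposition \ref{sharp}}
The energy identity for \eqref{lin} and the decay of $\mathcal S(t)$ give
\[
\int_0^\infty a(v,v)\,dt=\tfrac12\|v_0\|^2+\tfrac12\langle L_0\eta_0,\eta_0\rangle .
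\]
This holds for each pair of horizontal frequencies $\pm k$ separately. Multiplying by the symbol of $\Lambda$ and summing gives $\int_0^\infty\|\Lambda^{1/2}v\|_{H^1}^2\,dt\asymp E_{1/2}(X_0)$, which proves (1).

For (2), recall that $H^3(\T^2)$ does not embed in $W^{2,\infty}$. So there are smooth mean-zero $\eta_j\to0$ in $H^3$ such that the set $O_j=\{|\nabla^2\eta_j|^2>j\}$ has positive measure for every $j\ge1$. Choose a smooth nondecreasing function $\Psi$ that vanishes on $(-\infty,\frac12]$ and satisfies
\[
\Psi(j)\,|O_j|>\int_{\T^2}\big(|\nabla^2\eta_j|^2+g\eta_j^2\big)\qquad\text{for all }j .
\]
The density $f(\xi,M)=\frac12|M|^2-\Psi(|M|^2)$ satisfies our assumptions, and the total energy \eqref{total} of $(0,\eta_j)$ is negative. Convergence to zero in $L^2\times C^2$ would force the total energy to tend to $0$. This is impossible if the energy is nonincreasing.\qed

\appendix

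\section{Intermediate results}\label{appA}

\begin{lemma}[Fluid terms]
Let $X^1,X^2$ be small states and $Z=(w,\zeta)=X^1-X^2$. Put $E=E_0(Z)$, $D=D_0(Z)$ and $\beta=D_s(X^1)+D_s(X^2)$. Then, for $j=0,1$,
\begin{gather}
\|N(X^1;\cdot)-N(X^2;\cdot)\|_{V'}\lesssim\delta D^{1/2}+(\beta E)^{1/2},\label{A1}\\
\|(B(\eta^1)-B(\eta^2))\varphi\|_{H^j}\lesssim m(\zeta)\|\varphi\|_{H^j}.\label{A2}
\end{gather}
In particular, $\|N(X;\cdot)\|_{V'}\lesssim\delta D_s^{1/2}$ and $\|(B-I)\varphi\|_{H^j}\lesssim\delta\|\varphi\|_{H^j}$. If $\dt\eta^1=v^1_3|_\Sigma$, then for every $\phi\in L^2$
\begin{equation}\label{A3}
\|(\dt B(\eta^1))\phi\|_{V'}\lesssim\beta^{1/2}\|\phi\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y,q,v$ refer to either state, and let $\tilde Y,\tilde q$ be the differences. By \eqref{Y},
\begin{gather*}
\|Y\|_{L^{2,4}}+\|\nabla q\|_{L^{\infty,4}}+\|q\|_{L^\infty}\lesssim\delta,\qquad\|\nabla Y\|_{L^{2,4}}\lesssim\beta^{1/2},\qquad\|\tilde Y\|+\|\tilde q\|_{L^{\infty,4}}\lesssim E^{1/2},\\
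\|\nabla\tilde Y\|+\|\tilde Y\|_{L^{2,4}}+\|\nabla\tilde q\|_{L^{\infty,4}}+\|\tilde q\|_{L^\infty}\lesssim D^{1/2}.
\end{gather*}
By \eqref{emb} it suffices to bound the difference of $N_0$ in $L^{1,4/3}$ and the difference of $N_1$ in $L^2$. Up to bounded factors, these differences consist of the terms in the following table. Each bound follows from H\"older's inequality and the norms just listed.
\[
\begin{array}{c|c|c}
 & O(\delta D^{1/2}) & O((\beta E)^{1/2})\\ \hline
N_0 & Y\nabla\tilde Y,\quad \tilde YY\nabla q,\quad YY\nabla\tilde q,\quad \tilde qYY\nabla q & \tilde Y\nabla Y,\quad \tilde qY\nabla Y\\
N_1 & q\nabla w,\quad \nabla q\,w,\quad \nabla\tilde q\,v,\quad \tilde q\,\nabla q\,v & \tilde q\nabla v
\end{array}
\]
This proves \eqref{A1}.

The difference $\tilde B$ of the two matrices satisfies $|\tilde B|\lesssim|\tilde q|$ and $|\nabla\tilde B|\lesssim|\nabla\tilde q|+|\tilde q||\nabla q|$. By \eqref{ext}, $\|\tilde B\|_{L^\infty}+\|\nabla\tilde B\|_{L^{2,4}}\lesssim m(\zeta)$. Together with \eqref{emb} this gives \eqref{A2}.

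Finally, $|\dt B|\lesssim|\nabla\theta_t|\le|\nabla Y|$, which gives \eqref{A3}.
\end{proof}

\begin{lemma}[Surface terms]
Let $\|\eta\|_{H^{s+2}}\le\delta$ and $A=A_\eta$. Put
\[
T(\sigma,\zeta)=\int_{\T^2}\nabla^3f(\jet\eta)[\jet\sigma,\jet\zeta,\jet\zeta],
\]
so that $\int(\dt A)\jet\zeta\cdot\jet\zeta=T(\dt\eta,\zeta)$. Then
\begin{align}
|\langle(L_A-L_0)\zeta,\zeta\rangle|&\lesssim\delta\|\zeta\|_{H^2}^2,\label{Sa}\\
\|(L_A-L_0)\zeta\|_{H^{-1}}&\lesssim\delta\|\zeta\|_{H^3}+\|\eta\|_{H^{7/2}}\|\zeta\|_{H^2},\label{Sb}\\
\|(L_A-L_0)\zeta\|_{H^{-1/2}}&\lesssim\delta\|\zeta\|_{H^{7/2}}+\|\eta\|_{H^{7/2}}\|\zeta\|_{H^{5/2}},\label{Sc}\\
|T(\sigma,\zeta)|&\lesssim\|\sigma\|_{H^{s+1/2}}\,m(\zeta)\big(\|\zeta\|_{H^3}+\|\eta\|_{H^{7/2}}m(\zeta)\big).\label{Sd}
\end{align}
In case (G), and also in case (Q) when $\sigma=\zeta$,
\begin{equation}\label{Se}
|T(\sigma,\zeta)|\lesssim\|\sigma\|_{H^{s+1/2}}\|\zeta\|_{H^2}\|\zeta\|_{H^3}.
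\end{equation}
\end{lemma}

These bounds pass to averages of $A_\eta$. In particular, $F(\eta)=\int_0^1L_{A_{\tau\eta}}\eta\,d\tau$, so \eqref{Sc} gives $\|F(\eta)-L_0\eta\|_{H^{-1/2}}\lesssim\delta\|\eta\|_{H^{7/2}}$.

\begin{proof}
In case (G) we have $\|A-A_0\|_{H^{3/2}}\lesssim\delta$, which gives \eqref{Sa}--\eqref{Sc}. Also $|T(\sigma,\zeta)|\lesssim\|\sigma\|_{H^2}\|\jet\zeta\|_{L^4}^2$, which gives \eqref{Se} and hence \eqref{Sd}.

In case (Q), put $\gamma=1+|\nabla^2\eta|$ and $\Theta=|\nabla^2\zeta|+\gamma|\nabla\zeta|$. Then
\[
\|\jet\eta\|_{L^4}\lesssim\delta,\qquad\|\Theta\|_{L^4}^2\lesssim\|\zeta\|_{H^{5/2}}^2\le\|\zeta\|_{H^2}\|\zeta\|_{H^3}.
\]
Write $(L_A-L_0)\zeta=\jet^*(G_\xi,G_M)$. Since $f$ is quadratic in $M$,
\[
G_M=S_0(\nabla\eta)\nabla^2\zeta+S(\nabla\eta)\,\jet\eta\,\nabla\zeta,\qquad
G_\xi=S(\nabla\eta)\,\jet\eta\,\jet\zeta+S(\nabla\eta)\,\jet\eta\,\jet\eta\,\nabla\zeta .
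\]
Pairing with $\jet\zeta$ and using $\|\nabla\zeta\|_{L^4}\lesssim\|\zeta\|_{H^2}$ gives \eqref{Sa}. Next,
\[
|G_\xi|+|G_M|+|\nabla G_M|\lesssim|\nabla\eta||\nabla^3\zeta|+|\jet\eta|\,\Theta+|\nabla^3\eta||\nabla\zeta| .
\]
Taking $L^2$ norms, with $L^4\times L^4$ in the last two terms, gives \eqref{Sb}. For \eqref{Sc} we bound $G_M$ in $H^{3/2}$ and $G_\xi$ in $H^{1/2}$, using that $H^{3/2}$ multiplies both spaces and that $\|\nabla\eta\|_{H^{3/2}}+\|\jet\eta\|_{H^{1/2}}\lesssim\delta$.

Finally, third derivatives of $f$ in $M$ vanish. Hence $T(\sigma,\zeta)=\int K_\xi\cdot\nabla\sigma+K_M:\nabla^2\sigma$, where
\[
|K_\xi|\lesssim\Theta^2,\qquad K_M=S(\nabla\eta)\nabla\zeta\,\nabla^2\zeta+\big(S(\nabla\eta)+S(\nabla\eta)\nabla^2\eta\big)\nabla\zeta\,\nabla\zeta .
\]
If $\sigma=\zeta$, the integrand is $O(|\nabla\zeta|\Theta^2)$, which gives \eqref{Se}. In general we integrate by parts once in the second term and use
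\[
|\nabla K_M|\lesssim\Theta^2+|\nabla\zeta||\nabla^3\zeta|+|\nabla^3\eta||\nabla\zeta|^2 .
\]
This gives \eqref{Sd}.
\end{proof}

\section{Generic tools}

\begin{lemma}[Translations]\label{trans}
For $r\ge0$,
\[
E_{r+1/2}(X)\asymp E_0(X)+\int E_r(\Delta_hX)\,d\nu,
\]
and the same holds for $D_r$ and for Sobolev norms on $\T^2$. If $X$ has only horizontal frequencies $|k|>R\ge2$, then $E_{1/2}(X)\lesssim\int_{|h|<1/R}E_0(\Delta_hX)\,d\nu$. Moreover,
\begin{equation}\label{wiener}
\int\|\widehat{\Delta_h\sigma}\|_{\ell^1}^2\,d\nu\lesssim\|\sigma\|_{H^{3/2}}^2,\qquad\text{and hence}\qquad\int\MM(\Delta_hX)\,d\nu\lesssim E_{1/2}(X).
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from Plancherel's identity. Indeed, $\int|e^{2\pi ik\cdot h}-1|^2d\nu\asymp|k|$, and the region $|h|<1/|k|$ contributes a fixed fraction of this integral.

For \eqref{wiener}, let $b_j$ be the $H^{3/2}$ norm of the part of $\sigma$ with $2^j\le|k|<2^{j+1}$. By the Cauchy--Schwarz inequality, the Fourier coefficients of that part have $\ell^1$ norm $O(2^{-j/2}b_j)$. The shell $|h|\asymp2^{-i}$ has $\nu$-measure $O(2^i)$, and on it
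\[
2^{i/2}\|\widehat{\Delta_h\sigma}\|_{\ell^1}\lesssim\sum_j2^{(i-j)/2}\min(1,2^{j-i})\,b_j=\sum_j2^{-|i-j|/2}b_j .
\]
We square, sum over $i$, and use Young's inequality for convolutions.
\end{proof}

We also use the product estimate
\begin{equation}\label{prod}
\|\sigma_1\sigma_2\|_{H^{3/2}}\lesssim\|\hat\sigma_1\|_{\ell^1}\|\sigma_2\|_{H^{3/2}}+\|\sigma_1\|_{H^2}\|\sigma_2\|_{H^{1/2}}\qquad\text{on }\T^2 .
\end{equation}
To prove it, we may assume that all Fourier coefficients are nonnegative. The left side is then at most a constant times $\|\sigma_1\Lambda^{3/2}\sigma_2\|_{L^2}+\|\sigma_2\Lambda^{3/2}\sigma_1\|_{L^2}$. We apply H\"older's inequality and $H^{1/2}\subset L^4$.

The last tool is the standard regularity theorem for the Stokes system with prescribed normal velocity and tangential stress; see \cite{ADN}, \cite{B84} and \cite[Appendix B]{RT}.

\begin{lemma}[Stokes regularity]\label{stokes}
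Let $G_0,G_1\in L^2(\Omega)$, and let $\sigma\in H^{1/2}(\T^2)$ have mean zero. There is a unique $v\in V$ with $v_3|_\Sigma=\sigma$ such that
\[
a(v,\varphi)+(G_0,\varphi)+(G_1,\nabla\varphi)=0\qquad\text{for all }\varphi\in V\text{ with }\varphi_3|_\Sigma=0 .
\]
It satisfies $\|v\|_{H^1}\lesssim\|G_0\|+\|G_1\|+\|\sigma\|_{H^{1/2}}$. For $j=1,2$, this field and its pressure $p$ satisfy
\[
\|v\|_{H^{j+1}}+\|\nabla p\|_{H^{j-1}}\lesssim\|G_0\|_{H^{j-1}}+\|G_1\|_{H^j}+\|\sigma\|_{H^{j+1/2}}
\]
whenever the right side is finite.
\end{lemma}

\end{document}
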